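\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Positivity preserving and escaping paths]{A necessary and sufficient condition for $L^p$ Positivity Preserving, and the completeness of diffusion operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
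Let $1<p<\infty$. We characterize the $L^p$-positivity preserving property, for an arbitrary smooth elliptic operator on an arbitrary noncompact manifold, by a deterministic minimax problem for paths. The cost of a path is the time integral of the exponential of its classical action. We also prove that every second order operator with non-negative symbol, possibly degenerate and non-symmetric, preserves positivity when its effective potential is non-negative and escaping to infinity has infinite cost. For elliptic operators this completeness condition is exactly equivalent to $L^p$-uniqueness for all choices of the reference measure. The Braverman--Milatovic--Shubin conjecture, settled by Pigola and Veronelli, is the case of a Laplacian. The Povzner--Nelson criterion for vector fields is the case of vanishing principal part.
\end{abstract}

\maketitle

\section{Introduction and main results}

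\subsection{Basic notation}

Throughout, $M$ is a connected, noncompact, smooth $n$-manifold without boundary, and $\mu$ is a smooth positive measure. Unless another measure is displayed, integrals, $L^p$ spaces and the divergence $\dive$ refer to $\mu$. Functions are real valued, $1<p<\infty$ and $p'=p/(p-1)$. We fix an auxiliary complete Riemannian metric $g_0$.

We study the operators
\[
Lu=\dive(A\,du)+Xu-Vu .
\]
Here $A:T^*M\to TM$ is smooth, symmetric and non-negative, $X$ is a smooth vector field and $V$ is a smooth function. Every real second order operator with smooth coefficients and non-negative characteristic form can be written in this way. We call $L$ \emph{elliptic} if $A$ is positive definite. We put $L_0=L+V$, and $L^*$ denotes the formal adjoint of $L$. For $u,f\in L^1_{loc}$, the inequality $Lu\ge f$ means that $\int uL^*\vp\ge\int f\vp$ for all $0\le\vp\in C_c^\infty(M)$.

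For covectors $\xi,\eta$ and a vector $v$ we write
\[
\la\xi,\eta\ra=\eta(A\xi),\qquad |\xi|^2=\la\xi,\xi\ra,\qquad
\|v\|^2=\sup_\xi\{2\xi(v)-|\xi|^2\}.
\]
Thus $\|A\xi\|=|\xi|$, and $\|v\|=+\infty$ off the range of $A$. The \emph{effective potential} of $L$ in $L^p$ is
\[
W=pV+\dive X .
\]

\subsection{The problem}

The following terminology goes back to B. G\"uneysu.

\begin{definition}
The operator $L$ is $L^p$-Positivity Preserving if, for every $\lambda>0$,
\begin{equation}\label{P}\tag{$\mathrm P_{p,\lambda}$}
u\in L^p(M),\quad(\lambda-L)u\ge0\quad\Longrightarrow\quad u\ge0\ \text{a.e.}
\end{equation}
\end{definition}

Since the work of T. Kato \cite{Ka}, this property has been a standard route to essential self-adjointness and to its $L^p$ analogues; see Corollary \ref{cor:core}. M. Braverman, O. Milatovic and M. Shubin \cite{BMS} conjectured it for $p=2$ and the Laplacian of a complete manifold. S. Pigola and G. Veronelli \cite{PV} proved it for all $1<p<\infty$. The closest related results are the following.

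\begin{itemize}
\item The theorem of \cite{PV} extends to a class of symmetric Dirichlet spaces \cite{GPSV}, and to functions with controlled $L^p$ growth \cite{BFP}.
\item For $p=\infty$ the property is equivalent to stochastic completeness, and for $p=1$ it can fail on a complete manifold \cite{BM}.
\item On incomplete manifolds it holds if the missing set is small \cite{PVV,BLV}, or if a potential grows fast enough near that set \cite{BV}. For $L^p$-uniqueness on the complement of a closed set there are capacity criteria \cite{HMS}.
\item For non-symmetric operators, uniqueness is known under growth or Lyapunov conditions on the coefficients \cite{Eb,St,LT}, and for Langevin operators \cite{HN,GM}. For a divergence-free vector field it follows from almost everywhere completeness of the flow \cite{Po,Ne}.
\end{itemize}

Two questions remain. First, what should replace geodesic completeness for a general operator? Second, exactly which operators preserve positivity? For the Laplacian of an incomplete manifold, the second question is the part of \cite[Question 1]{BLV} that concerns non-negative subharmonic distributions. We answer both questions for elliptic operators, and we give a sufficient condition for all the others.

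\subsection{Main results}

A \emph{path} is a locally absolutely continuous curve. A path $\gamma:[0,\zeta)\to M$ \emph{escapes} if $\zeta<\infty$ and $\gamma(t)$ leaves every compact set as $t\to\zeta$.

\begin{definition}
Let $Y$ be a smooth vector field and $P$ a smooth function. The Lagrangian, the action and the \emph{cost} associated with $(Y,P)$ are
\[
\ell(x,v)=\frac{\|v-Y(x)\|^2}{p'}+P(x),\quad
S(t)=\int_0^t\ell(\gamma,\dot\gamma)\,ds,\quad
J(\gamma)=\int_0^\zeta e^{S(t)}\,dt .
\]
For an open set $\Omega\Subset M$, the \emph{exit cost} from $\Omega$ is
\[
U(x)=\inf\{J(\gamma):\ \gamma:[0,\tau]\to M,\ \tau\ge0,\ \gamma(0)=x,\ \gamma(\tau)\notin\Omega\}.
\]
\end{definition}

The basic pair is $(Y,P)=(X,W)$. More generally, a \emph{gauge} is a smooth $1$-form $\omega$, and it defines the pair
\[
X_\omega=X+\Big(1-\frac{p'}2\Big)A\omega,\qquad
W_\omega=W+\dive(A\omega)-\frac{p'}4|\omega|^2 .
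\]

Our first theorem needs neither ellipticity, nor H\"ormander's condition, nor symmetry.

\begin{theorem}\label{th:A}
Let $\omega$ be a gauge with $W_\omega\ge-c$ for a constant $c\ge0$. Suppose that, for almost every $x\in M$, each escaping path that starts at $x$ has infinite $(X_\omega,W_\omega)$-cost. Then \eqref{P} holds for all $\lambda>c/p$. In particular, if $c=0$ then $L$ is $L^p$-Positivity Preserving.
\end{theorem}

For $L=\Delta$ and $\omega=0$ the hypothesis is geodesic completeness, so this contains the theorem of \cite{PV}. A notable feature of that theorem is that it does not involve the volume. The next result shows that, for elliptic operators, we have found the exact condition with this feature.

\begin{theorem}\label{th:B}
Fix a positive definite $A$, a vector field $X$ and a smooth function $W\ge0$. For each smooth positive measure $\nu$, let
\[
L_\nu u=\dive_\nu(A\,du)+Xu+\tfrac1p(\dive_\nu X-W)u
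\]
be the operator in $L^p(\nu)$ with these data. The following are equivalent.
\begin{enumerate}
\item[a)] Every escaping path has infinite $(X,W)$-cost.
\item[b)] For every $\nu$, the operator $L_\nu$ is $L^p(\nu)$-Positivity Preserving.
\item[c)] For every $\nu$, the closure of $(L_\nu^*,C_c^\infty(M))$ generates a contraction semigroup on $L^{p'}(\nu)$.
\item[d)] There is no $\nu$ for which $L_\nu u=u$ has a positive solution in $L^p(\nu)$.
\end{enumerate}
\end{theorem}

For a single operator the volume does matter, as the punctured Euclidean spaces show. Optimizing the gauge accounts for it completely.

\begin{theorem}\label{th:C}
Let $L$ be elliptic, with no restriction on $M$, $\mu$, $X$ or $V$. Denote by $U_\lambda^{\omega,\Omega}$ the exit cost from $\Omega$ for the pair $(X_\omega,W_\omega+\lambda)$. Then $L$ is $L^p$-Positivity Preserving if and only if
\begin{equation}\label{eq:C}
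\sup_{\omega,\ \Omega\Subset M}\ \min_{K}\ U^{\omega,\Omega}_\lambda=+\infty
\end{equation}
for every $\lambda>0$ and every nonempty compact set $K\subset M$.
\end{theorem}

For instance, take the Laplacian of any Riemannian manifold and $p=2$. One player chooses a vector field $Z$ and a domain. The other leaves the domain along a path $\gamma$ and pays
\[
\int_0^\tau\exp\int_0^t\Big(\tfrac12|\dot\gamma|^2+\dive Z-\tfrac12|Z|^2+\lambda\Big)ds\,dt .
\]
Positivity is preserved exactly when the first player can force arbitrarily large payments.

The exponential in the cost is essential: it is not enough to exclude escapes of finite action (Example \ref{ex:plane}). Section \ref{sec:cons} contains further consequences, including a Povzner--Wienholtz theorem with drift and its converse.

The results have the following limits. The endpoints $p=1,\infty$ are not covered, and necessity is proved only for elliptic operators. Like any test of Lyapunov type, Theorem \ref{th:C} is applied by choosing an auxiliary object, here the gauge. It characterizes positivity preserving, and we make no such claim for the essential self-adjointness of one given operator.

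The chain ``approximation, Kato inequality, Liouville theorem'' is taken from \cite{PV}. Semigroups were used to regularize subsolutions in \cite{GPSV}. Weights that solve an eikonal inequality are due to Agmon \cite{Ag}. Their combination with Hardy inequalities, of which our gauges are a version, appears in \cite{Br,NN}. The Lagrangian is that of Freidlin and Wentzell, and the linearization in \eqref{eq:lin} is in the spirit of Fleming \cite{Fl}. As far as we know, the cost $J$ as a uniqueness criterion and the converse statements are new.

\section{Smooth approximation of distributional subsolutions}

The approximation in \cite{PV} rests on elliptic potential theory, which is not available here. We use instead the following theorem of O. A. Oleinik \cite{Ol}; see also \cite[Section 3.2]{SV}.

\smallskip
\noindent\emph{Let $T=a^{ij}\partial_{ij}+b^i\partial_i+c$ have coefficients in $C_c^\infty(\rr^n)$, with $(a^{ij})\ge0$. For every $\vp\in C_c^\infty(\rr^n)$, the problem $\partial_tv=Tv$, $v(0)=\vp$, has a smooth solution on $[0,\infty)\times\rr^n$.}
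\smallskip

The solution does not change outside the support of the coefficients, so it stays in a fixed compact set. By the weak maximum principle it is unique, it is non-negative when $\vp\ge0$, and $\|v(t)\|_\infty\le e^{Ct}\|\vp\|_\infty$.

\begin{theorem}\label{th:smoothing}
Let $1\le q<\infty$, and let $u,f\in L^q_{loc}(M)$ satisfy $L_0u\ge f$. Every point has a neighborhood $B$ on which there are smooth functions $u_k$ and functions $f_k$ with
\[
L_0u_k\ge f_k,\qquad u_k\to u\ \text{ and }\ f_k\to f\ \text{ in }L^q(B).
\]
\end{theorem}

\begin{proof}
We work in a chart with image $\rr^n$, using Lebesgue measure. Let $B$ be the unit ball and let $0\le\chi\in C_c^\infty(\rr^n)$ equal $1$ on $B$. Replace $u$ by $0$ outside a bounded neighborhood of $\supp\chi$. With $T=\chi L_0$ and $h=\chi f$, we have $u,h\in L^q(\rr^n)$ and $Tu\ge h$ on $\rr^n$.

Oleinik's theorem applies to $T$ and to its formal adjoint $T^*$. Call $P_t$ and $P_t^*$ the solution operators. Differentiating $s\mapsto\int P_s\vp\,P^*_{t-s}\psi$ shows that they are adjoint to each other. Hence $P_t$ has norm at most $e^{Ct}$ in $L^1$ as well as in $L^\infty$. By interpolation and density, it is a strongly continuous semigroup on $L^q$.

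If $0\le\vp\in C_c^\infty$, then $P_s^*\vp$ is a non-negative test function, so
\[
\frac d{ds}\int u\,P_s^*\vp=\int u\,T^*P_s^*\vp\ge\int h\,P_s^*\vp .
\]
Therefore $P_tu-u\ge\int_0^tP_sh\,ds$. Choose $v_k\in C_c^\infty$ with $\|v_k-u\|_q\le k^{-2}$, and set $u_k=k\int_0^{1/k}P_sv_k\,ds$. Then $u_k$ is smooth, $u_k\to u$ in $L^q$, and
\[
Tu_k=k(P_{1/k}-1)v_k\ \ge\ k\int_0^{1/k}P_sh\,ds+k(P_{1/k}-1)(v_k-u)=:f_k .
\]
The right-hand side tends to $h$ in $L^q$. On $B$ we have $T=L_0$ and $h=f$.
\end{proof}

\section{Kato and Caccioppoli inequalities}

Let $H_\ve(t)=\ve^2\log(1+e^{(t-\ve)/\ve^2})$. This function is smooth, positive and convex, with $0<H_\ve'<1$. As $\ve\to0$, $H_\ve\to t_+$ uniformly and $H'_\ve\to1_{(0,\infty)}$ pointwise. The functions of Theorem \ref{th:smoothing} satisfy
\begin{equation}\label{eq:H}
L_0H_\ve(u_k)\ge H_\ve'(u_k)f_k .
\end{equation}

\begin{proposition}[Brezis--Kato inequality]\label{prop:kato}
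If $u,f\in L^1_{loc}$ and $L_0u\ge f$, then $L_0u_+\ge1_{\{u>0\}}f$.
\end{proposition}

\begin{proof}
The statement is local. In \eqref{eq:H}, let $k\to\infty$ along a subsequence that converges almost everywhere, and then let $\ve\to0$.
\end{proof}

\begin{corollary}\label{cor:core}
Assume that $L$ is $L^p$-Positivity Preserving and that $L^*$ is dissipative on $C_c^\infty(M)$ in $L^{p'}$. The latter holds if $W\ge0$. Then, for every $0\le F\in L^{p'}_{loc}$, the closure of $(L^*-F,C_c^\infty(M))$ generates a contraction semigroup on $L^{p'}$.
\end{corollary}

\begin{proof}
Integration by parts gives $\int(L^*\vp)|\vp|^{p'-2}\vp\le-\frac1p\int W|\vp|^{p'}$, which proves the assertion about $W$. By the Lumer--Phillips theorem, it suffices to show that $1-L^*+F$ has dense range. Suppose $u\in L^p$ annihilates the range. Then $Lu=(1+F)u$ with $Fu\in L^1_{loc}$. Proposition \ref{prop:kato} gives $Lu_+\ge u_+$. Positivity preserving, applied to $-u_+$, gives $u_+=0$. The same argument applies to $-u$.
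\end{proof}

For a pair $(Y,P)$ and a function $\vp$, put
\[
Q_{Y,P}(\vp)=p'|d\vp|^2-Y(\vp^2)-P\vp^2 .
\]
We write $Q_\omega$ for $Q_{X_\omega,W_\omega}$. Expanding the square shows that
\begin{equation}\label{eq:Q}
Q_\omega(\vp)=\frac{p'}4|2d\vp+\vp\omega|^2-\dive(\vp^2A\omega)-X(\vp^2)-W\vp^2 .
\end{equation}

\begin{proposition}\label{prop:cacc}
Let $w\in L^p_{loc}$ satisfy $Lw\ge\lambda w$, and set $\rho=w_+^p$. For every gauge $\omega$ and every compactly supported Lipschitz function $\vp$,
\begin{equation}\label{eq:cacc}
p\lambda\int\vp^2\rho\le\int Q_\omega(\vp)\,\rho .
\end{equation}
\end{proposition}

\begin{proof}
We first show that, for every smooth $1$-form $\alpha$,
\begin{equation}\label{eq:lin}
L_0\rho+\la\alpha,d\rho\ra+\frac{p'}4|\alpha|^2\rho\ \ge\ p(V+\lambda)\rho
\end{equation}
in the sense of distributions. This is a local statement. Apply Theorem \ref{th:smoothing} to $w$, with $q=p$ and $f=(V+\lambda)w$. Put $h=H_\ve(w_k)>0$ and $r=h^p$. Then
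\begin{equation}\label{eq:chain}
L_0r=ph^{p-1}L_0h+\frac{|dr|^2}{p'r}.
\end{equation}
Moreover $\frac{|dr|^2}{p'r}+\la\alpha,dr\ra+\frac{p'}4|\alpha|^2r\ge0$. By \eqref{eq:H},
\[
L_0r+\la\alpha,dr\ra+\frac{p'}4|\alpha|^2r\ge pH_\ve(w_k)^{p-1}H_\ve'(w_k)f_k .
\]
The left-hand side is linear in $r$ with smooth coefficients. On the right, the factor that multiplies $f_k$ converges in $L^{p'}$ along a subsequence. Letting $k\to\infty$ and then $\ve\to0$ gives \eqref{eq:lin}.

Now take $\vp\in C_c^\infty$ and test \eqref{eq:lin} with $\psi=\vp^2$:
\[
p\lambda\int\psi\rho\le\int\Big[\dive A(d\psi-\psi\alpha)+\frac{p'}4|\alpha|^2\psi-X\psi-W\psi\Big]\rho .
\]
Choose $\alpha=\omega+d\psi/(\psi+\ve)$. Then
\begin{align*}
|\alpha|^2\psi&=\Big|\vp\omega+\frac{2\psi}{\psi+\ve}\,d\vp\Big|^2,\\
\dive A(d\psi-\psi\alpha)&=-\dive(\psi A\omega)+\frac{\ve\dive(A\,d\psi)}{\psi+\ve}-\frac{4\ve\psi|d\vp|^2}{(\psi+\ve)^2}.
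\end{align*}
These expressions are bounded uniformly in $\ve$. Recall that $d\vp=0$ a.e.\ on $\{\vp=0\}$, and note that $\dive(A\,d\psi)=2|d\vp|^2$ on that set. Hence they converge a.e.\ to $|\vp\omega+2d\vp|^2$ and $-\dive(\psi A\omega)$ respectively. By \eqref{eq:Q} we obtain \eqref{eq:cacc}.

A Lipschitz $\vp$ is a uniform limit of test functions with supports in a fixed compact set, whose differentials are bounded and converge a.e. So \eqref{eq:cacc} extends to it.
\end{proof}

For elliptic operators, the family of inequalities \eqref{eq:cacc} loses no information, even when $\rho$ is only assumed to be a measure.

\begin{proposition}\label{prop:conv}
Let $L$ be elliptic. Let $\sigma\ge0$ be a Radon measure such that $\lambda\int\vp^2d\sigma\le\int Q_\omega(\vp)\,d\sigma$ for all $\vp\in C_c^\infty(M)$ and all gauges $\omega$. Then $\sigma=w^p\mu$, where $0\le w\in L^\infty_{loc}$ and $Lw\ge(\lambda/p)w$.
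\end{proposition}

\begin{proof}
Let $G\Subset M$ be open, and fix $\vp$ equal to $1$ on $G$. For $\omega$ supported in $G$, \eqref{eq:Q} gives
\[
\int\dive(A\omega)\,d\sigma\le\frac{p'}4\int|\omega|^2d\sigma+C_G .
\]
By homogeneity, the left-hand side is a bounded functional of $\omega\in L^2(\sigma)$. Hence there is a $1$-form $\eta\in L^2_{loc}(\sigma)$ with
\[
-\int\dive(A\omega)\,d\sigma=\int\la\eta,\omega\ra\,d\sigma
\]
for all compactly supported $\omega$. Since $A$ is invertible, the first derivatives of $\sigma$ are measures. Thus $\sigma=\rho\mu$ with $\rho\in BV_{loc}$, and then $d\rho=\rho\eta\in L^1_{loc}$.

The hypothesis now reads
\[
\int\Big[\frac{p'}4|2d\vp+\vp\omega|^2+\la\eta,\vp^2\omega\ra-X(\vp^2)-(W+\lambda)\vp^2\Big]\rho\ge0 .
\]
Fix $\vp$. The form $-2d\vp-\frac2{p'}\vp\eta$ vanishes a.e.\ on $\{\vp=0\}$, so it is a limit in $L^2(\sigma)$ of forms $\vp\omega$. Passing to the limit and integrating the drift term by parts, we get
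\begin{equation}\label{eq:weak}
-\int\la d\rho,d\psi\ra+\int\psi X\rho\ \ge\ \int\Big(pV+\lambda+\frac{|\eta|^2}{p'}\Big)\rho\psi
\end{equation}
for $\psi=\vp^2$. Every $0\le\psi\in C_c^\infty$ is the $C^1$ limit of the squares $\chi^2(\psi+\ve)$, where $\chi$ is a cut-off equal to $1$ on $\supp\psi$. So \eqref{eq:weak} holds for all such $\psi$.

In particular, $\rho$ is a non-negative subsolution of a smooth elliptic equation. On small balls it is a solution minus a Green potential, so it is locally bounded. Then $|d\rho|^2=\rho\cdot\rho|\eta|^2\in L^1_{loc}$. Therefore \eqref{eq:weak} extends to non-negative, bounded, compactly supported test functions in $W^{1,2}$.

Insert the test function $\frac1p\psi(\rho+\ve)^{-1/p'}$ and use $|d\rho|^2/(\rho+\ve)\le\rho|\eta|^2$. This gives
\[
L_0(\rho+\ve)^{1/p}\ge(V+\lambda/p)\,\rho\,(\rho+\ve)^{-1/p'} .
\]
Letting $\ve\to0$ proves the claim for $w=\rho^{1/p}$.
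\end{proof}

\section{Positivity Preserving from completeness}\label{sec:suff}

We record two elementary facts. First, completing the square gives
\begin{equation}\label{eq:leg}
Q_{Y,P}(\vp)(x)=\sup_{v}\big\{-d(\vp^2)(v)-\ell(x,v)\vp(x)^2\big\}\qquad\text{if }\vp(x)\ne0,
\end{equation}
where the supremum is over the $v\in T_xM$ with $\ell(x,v)<\infty$. The inequality $\ge$ also holds where $\vp(x)=0$.

Second, if $P\ge0$ then $\|\dot\gamma-Y\|^2\le p'S'$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\int_a^b\sqrt{S'}\,dt\le\Big(\int_a^bS'e^{-S}\Big)^{1/2}\Big(\int_a^be^S\Big)^{1/2}\le\big(e^{-S(a)}J(\gamma)\big)^{1/2}.
\end{equation}

The square roots of the exit costs will play the role of cut-off functions.

\begin{lemma}\label{lem:exit}
Let $A$ be positive definite, and let $U$ be the exit cost from $\Omega\Subset M$ for any pair $(Y,P)$. Then $\sqrt U$ is Lipschitz, it vanishes outside $\Omega$, and $Q_{Y,P}(\sqrt U)\le1$ a.e.
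\end{lemma}

\begin{proof}
Clearly $U$ is finite and vanishes outside $\Omega$. By concatenation, every smooth path $\gamma:[0,t]\to M$ satisfies
\begin{equation}\label{eq:dpp}
U(\gamma(0))\le\int_0^te^{S}+e^{S(t)}U(\gamma(t)).
\end{equation}
Applying this to short unit speed $g_0$-geodesics shows that $U$ is locally Lipschitz.

At a point $x$ of differentiability, \eqref{eq:dpp} gives $0\le1+\ell(x,v)U(x)+dU(v)$ for all $v$. Where $U>0$, \eqref{eq:leg} turns this into
\[
\frac{p'|dU|^2}{4U}\le1+YU+PU .
\]
The right-hand side is bounded, and $dU=0$ a.e.\ on $\{U=0\}$. So the functions $\sqrt{U+\ve}$ are uniformly Lipschitz, and hence $\sqrt U$ is Lipschitz. The last display is the required inequality on $\{U>0\}$. On $\{U=0\}$ we have $Q_{Y,P}(\sqrt U)=0$ a.e.
\end{proof}

Now let $A$ be arbitrary and $P\ge0$. Set $A_k=A+k^{-1}g_0^{-1}$, and let $\Omega_k$ be the $g_0$-ball of radius $k$ about a fixed point. We denote by $\|\cdot\|_k$, $S_k$, $J_k$ the objects defined by $A_k$ and $(Y,P)$, and by $U_k$ the corresponding exit cost from $\Omega_k$. Note that $\|v\|_k\nearrow\|v\|$.

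\begin{lemma}\label{lem:compact}
If $\liminf_kU_k(x)<\infty$, then some escaping path from $x$ has finite $(Y,P)$-cost.
\end{lemma}

\begin{proof}
Along a subsequence there are paths $\gamma_k:[0,\tau_k]\to M$ from $x$ to $\partial\Omega_k$ with $J_k(\gamma_k)\le R$. Since $S_k\ge0$, we have $\tau_k\le R$. Extend $\gamma_k$ to $[0,R]$ by a constant.

While $\gamma_k$ lies in $\overline\Omega_m$, we have $|\dot\gamma_k|_{g_0}\le C_m(1+\sqrt{S_k'})$, with $C_m$ independent of $k$. Suppose $\gamma_k([a,b])\subset\overline\Omega_m$ and $b\le\tau_k$. Given $\Lambda>0$, split $[a,b]$ into the part where $S_k\le\Lambda$ and the part where $S_k>\Lambda$. Use the Cauchy--Schwarz inequality on the first part and \eqref{eq:CS} on the second. The length of $\gamma_k|_{[a,b]}$ is then at most
\[
C_m\Big(b-a+\sqrt{(b-a)\Lambda}+\sqrt{Re^{-\Lambda}}\Big).
\]
As $\Lambda$ and $m$ are arbitrary, the $\gamma_k$ are equicontinuous as maps into the one-point compactification $M\cup\{\infty\}$. A subsequence converges uniformly to a curve $\gamma$ with $\gamma(0)=x$ and $\gamma(R)=\infty$. Let $\zeta\in(0,R]$ be the first time at which $\gamma=\infty$.

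Fix $t<t'<\zeta$. For large $k$, the set $\gamma_k([0,t'])$ lies in a fixed compact set, so $t'<\tau_k$. Since $S_k$ is non-decreasing, $(t'-t)e^{S_k(t)}\le R$. Thus the $\gamma_k$ are bounded in $W^{1,2}(0,t)$ and converge weakly to $\gamma$ there.

For fixed $j$, the action defined by the Riemannian norm $\|\cdot\|_j$ is weakly lower semicontinuous, and $\|\cdot\|_j\le\|\cdot\|_k$ for $k\ge j$. Letting first $k\to\infty$ and then $j\to\infty$, we find $S(t)\le\liminf_kS_k(t)$, where $S$ is the action of $\gamma$. By Fatou's lemma, $J(\gamma|_{[0,\zeta)})\le R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Take $Y=X_\omega$ and $P=W_\omega+c\ge0$. Escaping paths have finite lifetime, so adding $c$ does not affect the finiteness of their cost. By Lemma \ref{lem:compact}, $U_k\to\infty$ almost everywhere. Since $A\le A_k$, Lemma \ref{lem:exit} gives $Q_{Y,P}(\sqrt{U_k})\le1$ a.e., where $Q_{Y,P}$ is computed with $A$.

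Let $u\in L^p$ satisfy $(\lambda-L)u\ge0$, and put $\rho=(-u)_+^p\in L^1$. Proposition \ref{prop:cacc}, with $w=-u$ and $\vp=\sqrt{U_k}$, yields
\[
(p\lambda-c)\int U_k\,\rho\le\int\rho<\infty .
\]
If $p\lambda>c$, Fatou's lemma forces $\rho=0$ a.e.
\end{proof}

\section{Completeness from uniqueness}

We will use the Allegretto--Piepenbrink theorem in the following form (see \cite[Theorem 1]{FS}; the proof by exhaustion and Harnack's inequality does not use completeness).

\smallskip
\noindent\emph{Let $A$ be positive definite, $\sigma$ a smooth positive measure and $F$ a smooth function. If $\int(|d\vp|^2+F\vp^2)\,d\sigma\ge0$ for all $\vp\in C_c^\infty(M)$, then $\dive_\sigma(A\,dh)=Fh$ has a smooth positive solution on $M$.}
\smallskip

The main step is to spread a single escaping path into a smooth measure.

\begin{lemma}\label{lem:spread}
Let $A$ be positive definite and $W\ge0$. If some escaping path has finite $(X,W)$-cost, then there is a smooth positive measure $\sigma$ of finite mass such that
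\begin{equation}\label{eq:sigma}
\int Q_{X,W+p}(\vp)\,d\sigma\ge0\qquad\text{for all }\vp\in C_c^\infty(M).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma:[0,\zeta)\to M$ be the given path, and let $\ell$, $S$ refer to $(X,W)$. Since $S$ is non-decreasing and $J(\gamma)<\infty$, the action is finite on $[0,\zeta)$. So $\gamma\in W^{1,2}_{loc}$. Mollify $\gamma$ on a locally finite family of intervals, with summable errors. This moves $\gamma$ by at most $1$ and changes $S$ by at most $1$, so we may assume that $\gamma$ is smooth.

Fix $x\in M$. After attaching a smooth initial arc, we may also assume that $\gamma(t_0)=x$ for some $t_0>0$. The cost remains finite.

Let $E(t):\rr^n\to T_{\gamma(t)}M$ be a smooth $g_0$-orthonormal frame. For a positive function $r$ and $|z|\le1$, put
\[
\gamma_z(t)=\exp_{\gamma(t)}\big(r(t)E(t)z\big).
\]
By continuity, there is a smooth non-increasing function $\delta:[0,\zeta)\to(0,1)$ with the following property. Whenever $r(t),|r'(t)|\le\delta(t)$, the map $z\mapsto\gamma_z(t)$ is an embedding and
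\[
\ell(\gamma_z,\dot\gamma_z)\le\ell(\gamma,\dot\gamma)+1\qquad\text{at time }t .
\]
We take $r(t)=(1+\zeta)^{-1}\int_t^\zeta\delta$, which satisfies both bounds. Every $\gamma_z$ escapes.

Let $\chi\ge0$ be smooth and non-decreasing, with $\chi=0$ near $0$ and $\chi=1$ on $[t_0,\zeta)$. Set $m(t)=\chi(t)e^{S(t)+(p+1)t}$. Then $m$ is integrable on $[0,\zeta)$, and $m'\ge(\ell(\gamma_z,\dot\gamma_z)+p)m$. By \eqref{eq:leg} and an integration by parts, which has no boundary terms,
\[
\int_0^\zeta Q_{X,W+p}(\vp)(\gamma_z)\,m\,dt\ \ge\ \int_0^\zeta\vp(\gamma_z)^2\big[m'-(\ell(\gamma_z,\dot\gamma_z)+p)m\big]dt\ \ge\ 0 .
\]

Choose a smooth $\beta\ge0$ with compact support in the open unit ball and $\beta(0)>0$. Let $\sigma_x$ be the image of the measure $m(t)\beta(z)\,dt\,dz$ under $(t,z)\mapsto\gamma_z(t)$. It is finite and satisfies \eqref{eq:sigma}. For each $t$, the image of $\beta\,dz$ is a smooth density that depends smoothly on $t$. Near any point of $M$, only a compact interval of times contributes. So $\sigma_x$ has a smooth density, and this density is positive at $x$.

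Countably many of the open sets on which these densities are positive cover $M$, say those of $\sigma_{x_1},\sigma_{x_2},\dots$ If $c_i>0$ decrease fast enough, the series $\sigma=\sum c_i\sigma_{x_i}$ converges in $C^\infty_{loc}$ and has finite mass. Since \eqref{eq:sigma} is linear in $\sigma$, this measure has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
The effective potential of $L_\nu$ is $W$. So a) $\Rightarrow$ b) is Theorem \ref{th:A} with $\omega=0$, and b) $\Rightarrow$ c) is Corollary \ref{cor:core}. A nonzero $L^p(\nu)$ solution of $L_\nu u=u$ annihilates the range of $1-L_\nu^*$. Hence c) $\Rightarrow$ d).

Suppose that a) fails, and take $\sigma$ from Lemma \ref{lem:spread}. Inequality \eqref{eq:sigma} says that
\[
\int\big[p'|d\vp|^2+(\dive_\sigma X-W-p)\vp^2\big]d\sigma\ge0 .
\]
So there is a smooth $h>0$ with $p'\dive_\sigma(A\,dh)=(\dive_\sigma X-W-p)h$. Define
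\[
u=h^{-p'/p},\qquad\nu=h^{p'}\sigma .
\]
Then $u^p\nu=\sigma$, so $u\in L^p(\nu)$. For every vector field $Z$ we have $\dive_\nu(u^pZ)=u^p\dive_\sigma Z$. Put $\theta=\log u^p=-p'\log h$. The chain rule \eqref{eq:chain} gives
\begin{align*}
p\,\frac{L_\nu u}{u}&=\dive_\sigma(A\,d\theta+X)-\frac{|d\theta|^2}{p'}-W\\
&=-p'\,\frac{\dive_\sigma(A\,dh)}h+\dive_\sigma X-W=p .
\end{align*}
Thus $L_\nu u=u$, and d) fails.
\end{proof}

\section{The characterization for a single operator}

\begin{proof}[Proof of Theorem \ref{th:C}]
\emph{Sufficiency.} Let $u\in L^p$ satisfy $(\lambda-L)u\ge0$. Put $\rho=(-u)_+^p$ and $\lambda'=p\lambda/2$. Apply Proposition \ref{prop:cacc} and Lemma \ref{lem:exit} to $U=U_{\lambda'}^{\omega,\Omega}$. We get $\lambda'\int U\rho\le\int\rho$, and hence
\[
\lambda'\,\Big(\min_KU\Big)\int_K\rho\le\int\rho
\]
for all $\omega$ and $\Omega$. By \eqref{eq:C}, $\rho$ vanishes a.e.\ on each compact set $K$.

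\smallskip
\emph{Necessity.} Assume that $L$ is $L^p$-Positivity Preserving. Fix $\lambda>0$, $K$ and $R>0$. We construct $\omega$ and $\Omega$ with $U_\lambda^{\omega,\Omega}\ge R/2$ on $K$.

\smallskip
\emph{Step 1: duality.} Let $C_0(M)$ be the space of continuous functions that vanish at infinity. Let $\mathcal C\subset C_0(M)\times C(K)$ be the convex cone of finite sums of pairs
\[
\big(Q_\omega(\vp)-\lambda\vp^2,\ \vp^2|_K\big),\qquad\vp\in C_c^\infty(M),\quad\omega\text{ a gauge}.
\]
We claim that $\mathcal C$ meets the nonempty open convex set
\[
\mathcal O=\{(q,\psi):\ \sup q<1,\ \min\psi>R\}.
\]

Suppose not. By the Hahn--Banach and Riesz theorems, there are finite signed Radon measures $\sigma$ on $M$ and $\nu$ on $K$, not both zero, such that $\int q\,d\sigma-\int\psi\,d\nu$ is non-negative on $\mathcal C$ and negative on $\mathcal O$. The set $\mathcal O$ is stable under decreasing $q$ and increasing $\psi$. Hence $\sigma,\nu\ge0$. Taking $\vp=1$ on $K$ shows that $\sigma\ne0$.

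Now $\sigma$ satisfies the hypothesis of Proposition \ref{prop:conv}. So $\sigma=w^p\mu$, with $0\le w\in L^p$, $w\ne0$ and $Lw\ge(\lambda/p)w$. Then $u=-w$ violates $(\mathrm P_{p,\lambda/p})$. This contradiction proves the claim.

We therefore have finitely many $\vp_i$ and $\omega_i$ such that
\[
q:=\sum_i\big(Q_{\omega_i}(\vp_i)-\lambda\vp_i^2\big)\ \text{ has }\sup q<1,\qquad
\psi:=\sum_i\vp_i^2>R\ \text{ on }K .
\]

\smallskip
\emph{Step 2: merging the gauges.} Let $\Omega\Subset M$ contain the closed $1$-neighborhood of $\supp\psi$ for the metric $g_0$. For $\delta>0$, define
\[
j=\sum_i\vp_i^2\omega_i,\qquad\Psi=\psi+\delta,\qquad\omega=j/\Psi .
\]
The gauge $\omega$ is smooth and supported in $\supp\psi$. By the Cauchy--Schwarz inequality,
\[
\frac{|d\Psi+j|^2}{\Psi}=\frac1\Psi\Big|\sum_i\vp_i(2d\vp_i+\vp_i\omega_i)\Big|^2\le\sum_i|2d\vp_i+\vp_i\omega_i|^2 .
\]
Hence \eqref{eq:Q} gives
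\[
Q_\omega(\sqrt\Psi)-\lambda\Psi\le q-\delta(W+\lambda)\le1\qquad\text{on }\overline\Omega,
\]
provided that $\delta$ is small. Let $S$ be the action for $(X_\omega,W_\omega+\lambda)$. By \eqref{eq:leg}, along any path in $\overline\Omega$ and as long as $S$ is finite,
\begin{equation}\label{eq:mono}
\frac d{dt}\big(\Psi(\gamma)e^{S}\big)\ge-e^{S}.
\end{equation}

\smallskip
\emph{Step 3: crossing the collar.} Suppose that a path $\gamma:[0,\tau]\to\overline\Omega$ joins $K$ to $\partial\Omega$ with $J(\gamma)\le R/2$. Its action is finite on $[0,\tau)$. Let $a$ be the last time at which $\gamma\in\supp\psi$. On $[a,\tau]$ we have $\Psi(\gamma)=\delta$. Integrating \eqref{eq:mono} from $0$ gives
\[
e^{S(t)}\ge\frac R{2\delta}\qquad\text{for }a\le t<\tau .
\]
In particular $\tau-a\le\delta$.

For $t>a$ the gauge vanishes near $\gamma(t)$. Hence $\|\dot\gamma-X\|^2\le p'(S'+C)$, where $C=\max_{\overline\Omega}|W|$ does not depend on $\delta$. As in \eqref{eq:CS},
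\[
\int_a^\tau\|\dot\gamma-X\|\,dt\le\Big(\int_a^\tau p'(S'+C)e^{-S}\Big)^{1/2}\Big(\frac R2\Big)^{1/2}\le\sqrt{p'\delta(1+C\delta)} .
\]
So the $g_0$-length of $\gamma|_{[a,\tau]}$ is $O(\sqrt\delta)$, with a constant that depends only on $\Omega$, $p$ and $L$. But this length is at least $1$. For small $\delta$ we reach a contradiction.

Stopping a path at its first exit time only lowers its cost. Hence $U_\lambda^{\omega,\Omega}\ge R/2$ on $K$.
\end{proof}

\section{Consequences and examples}\label{sec:cons}

\subsection{A condition that does not depend on the exponent}

By \eqref{eq:CS} and Theorem \ref{th:A} with $\omega=0$, we obtain the following.

\begin{corollary}\label{cor:L1}
Let $V\ge0$ and $\dive X\ge0$. Suppose that, for almost every $x$, no escaping path from $x$ satisfies $\int_0^\zeta\|\dot\gamma-X\|\,dt<\infty$. Then $L$ is $L^p$-Positivity Preserving for every $1<p<\infty$.
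\end{corollary}

When $X=0$, the hypothesis says that escaping paths have infinite length. This covers complete Riemannian and sub-Riemannian manifolds with any smooth measure. When $A=0$, it says that almost every integral curve of $X$ exists for all positive times. This is the condition of Povzner and Nelson \cite{Po,Ne}.

\subsection{The Povzner--Wienholtz theorem with drift}

A semibounded Schr\"o\-din\-ger operator with smooth potential on a complete manifold is essentially self-adjoint; see \cite{Sh} and the references there. The exact counterpart for non-symmetric operators is as follows.

\begin{corollary}
Fix a positive definite $A$ and a vector field $X$. The following are equivalent.
\begin{enumerate}
\item[a)] Every escaping path satisfies $\displaystyle\int_0^\zeta\exp\Big(\frac12\int_0^t\|\dot\gamma-X\|^2ds\Big)dt=\infty$.
\item[b)] For all $\mu$ and all smooth $V$, if $(L^*,C_c^\infty(M))$ is dissipative in $L^2$, then it is essentially m-dissipative.
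\end{enumerate}
\end{corollary}

\begin{proof}
Let $p=2$. Dissipativity means that $\int(|d\vp|^2+\frac12W\vp^2)\ge0$ for all test functions. So there is $h>0$ with $\dive(A\,dh)=\frac12Wh$. The gauge $\omega=-2\,d\log h$ has $X_\omega=X$ and $W_\omega=0$. Thus a) implies b) by Theorem \ref{th:A} and Corollary \ref{cor:core}. The converse is Theorem \ref{th:B} with $W=0$.
\end{proof}

\subsection{Langevin operators}

Let $N$ be a complete Riemannian manifold of dimension $d$, and let $\Phi\in C^\infty(N)$. On $M=TN$, let $\mu$ be the Liouville measure multiplied by $e^{-\Phi(x)-|v|^2/2}$. Let $X$ be the Hamiltonian field of $\frac12|v|^2+\Phi$, and set
\[
L=\Delta_v-v\cdot\nabla_v+X .
\]
Here $A$ is the vertical cometric and $W=0$. For $p=2$, essential m-dissipativity is proved in \cite[Proposition 5.5]{HN} on $\rr^d$; see \cite{GM} for manifolds.

\begin{corollary}
For every smooth $\Phi$ and every $1<p<\infty$, the operator $L$ is $L^p$-Positivity Preserving. No bound on $\Phi$ or on the curvature is needed.
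\end{corollary}

\begin{proof}
For $0<\kappa\le2/p'$, take $\omega=-\kappa\,d(|v|^2/2)$. Then
\[
W_\omega=\Big(\kappa-\frac{p'\kappa^2}4\Big)|v|^2-\kappa d\ \ge\ \frac\kappa2|v|^2-\kappa d .
\]
Along a path of finite lifetime and finite cost, $\dot\gamma-X_\omega$ is vertical almost everywhere. That is,
\[
\dot x=v,\qquad\frac{Dv}{dt}=-\nabla\Phi(x)-\kappa\Big(1-\frac{p'}2\Big)v+\eta
\]
for some $\eta$. By \eqref{eq:CS} with $P=W_\omega+\kappa d$, we have $\int(|\eta|+|v|)\,dt<\infty$. Hence $x(t)$ stays in a compact set, and then the second equation shows that $|v|$ is bounded. So the path does not escape. Theorem \ref{th:A} gives \eqref{P} for $\lambda>\kappa d/p$, and $\kappa$ can be taken arbitrarily small.
\end{proof}

\subsection{Two explicit thresholds}

Both examples use the same observation about a path in $\rr^n\setminus\{0\}$, with $r=|\gamma|$. Suppose that
\begin{equation}\label{eq:radial}
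S'\ge T'-b\,\frac{\dot r}r,\qquad\text{where }\ T(t)=\frac1{p'}\int_0^t\Big(\dot r+\frac kr\Big)^2ds,\quad k>0,\quad b\ge2 .
\end{equation}
Then a path of finite cost cannot have $r\to0$. Indeed, if $r\to0$, then \eqref{eq:radial} gives $\int r^{-2}e^Tdt<\infty$. We also have $|\dot r|/r\le kr^{-2}+\sqrt{p'T'}/r$. By the Cauchy--Schwarz inequality and $\int T'e^{-T}\le1$, the right-hand side is integrable. So $\log r$ is bounded, a contradiction. In both examples, $r\to\infty$ is excluded by \eqref{eq:CS}.

\begin{example}\label{ex:plane}
On $\rr^2\setminus\{0\}$, let $L=\Delta+X$ with the divergence-free field $X=kx/|x|^2$, $k>0$. Since
\[
(\dot r-k/r)^2=(\dot r+k/r)^2-4k\dot r/r,
\]
the inequality in \eqref{eq:radial} holds with $b=4k/p'$. Therefore no escaping path has finite action, whatever the value of $k$. Moreover, no escaping path has finite cost if $k\ge p'/2$.

On the other hand, the radial path $r^2=2k(\zeta-t)$ has $e^S=C(\zeta-t)^{-2k/p'}$. Its cost is finite if $k<p'/2$. So condition a) of Theorem \ref{th:B} holds exactly when $k\ge p'/2$.

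For $p=2$ this threshold is already attained by Lebesgue measure. With $K_{k/2}$ the modified Bessel function, $u=r^{-k/2}K_{k/2}(r)$ is a positive solution of $Lu=u$. It behaves like $r^{-k}$ at the origin, and it lies in $L^2$ when $k<1$.
\end{example}

\begin{example}
Let $L=\Delta$ on $\rr^n\setminus\{0\}$ with $n\ge3$, and let $p=2$. The gauge $\omega=(n-2)\,dr/r$ gives $X_\omega=0$ and $W_\omega=(n-2)^2/(2r^2)$. The inequality in \eqref{eq:radial} holds with $k=b=n-2$. Theorem \ref{th:A} therefore applies when $n\ge4$. This is the classical sharp dimension for essential self-adjointness, including the borderline case $n=4$.
\end{example}

\end{document}
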